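# Yang-Lee zeros of the $Q$-state Potts model on arbitrary lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Yang-Lee zeros of the $Q$-state Potts model in the plane of $x=e^{\beta H}$ are studied on arbitrary finite graphs. For every real $Q\ge1+\sqrt2$, integer or not, all ferromagnetic zeros satisfy $|x|\le Q-1$ at all temperatures, and this radius is optimal. For complex $Q$ the optimal radius is $(|Q|+|Q-2|)/2$ whenever this number is at least $\sqrt2$. Some restriction on $Q$ is necessary, because the optimal radius is discontinuous at $Q=2$. In particular, the one-dimensional rule that the zeros lie inside the unit circle for $1<Q<2$ fails on general lattices. The corresponding rule that they lie outside it fails for every $Q>2$. For the antiferromagnet with integer $Q\ge2$, the optimal radius is found for every positive temperature and every maximum coordination number.

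## I. Introduction

The $Q$-state Potts model [1] contains the Ising model as the case $Q=2$. Its cluster representation [2] is a polynomial in $Q$, so it defines the model for real and complex $Q$ and connects it with percolation and the Tutte polynomial.

Yang and Lee [3] related phase transitions to the zeros of the partition function in the complex $x$ plane. They proved that the zeros of the Ising ferromagnet satisfy $|x|=1$ on every graph. For other $Q$ the one-dimensional model has served as a guide. Kim [4], using the eigenvalues of Glumac and Uzelac [5], classified its limiting zeros for both signs of the coupling $J$. Put $a=e^{\beta J}$. For $Q>1$ the ferromagnetic zeros lie on the circle $|x|=(a+Q-2)/a$. They are therefore inside the unit circle for $1<Q<2$, and in the annulus $1<|x|\le Q-1$ for $Q>2$. Kim and Creswick [6] found numerically that the zeros lie on the same side of the unit circle in two and three dimensions.

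Other work has mostly concerned special lattices. Biskup *et al.* [7] located the zeros on periodic hypercubic lattices for large $Q$, and found some inside the unit circle in a narrow range of temperatures. Bethe lattices and Cayley trees were treated in Refs. [8,9]. For arbitrary graphs, Chang and Shrock [10] derived structural properties of the partition function in a field. Recently Bencs, Borbényi and Csikvári [11] confined the ferromagnetic zeros of every graph to the unit disk for $0<Q<1$, using a polymer gas whose activities are negative in that range. We know of no sharp bound valid on all graphs for any $Q>1$ other than $Q=2$.

In this paper we prove such a bound for all $Q\ge1+\sqrt2$ (Theorems 1 and 2). We also show which features of the one-dimensional picture do not extend to general lattices (Theorems 3 and 4). Finally, we extend the outer antiferromagnetic edge of Ref. [4] to all graphs of bounded degree (Theorem 5).

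## II. Partition function

Let $G=(V,E)$ be a finite simple graph with bond weights $a_e=e^{\beta J_e}$ and site weights $x_i=e^{\beta H_i}$. The partition function and its cluster form [2,12] are

$$
Z_G=\sum_{\sigma}\prod_{e=ij}a_e^{\delta(\sigma_i,\sigma_j)}\prod_i x_i^{\delta(\sigma_i,1)}
=\sum_{A\subseteq E}\prod_{e\in A}(a_e-1)\prod_C\,(x^C+Q-1).\tag{1}
$$

Here $C$ runs over the clusters (connected components) of $(V,A)$, and $x^C=\prod_{i\in C}x_i$. The last expression defines $Z_G$ for complex $Q$. The Yang-Lee zeros are its zeros for uniform $x_i=x$.

Let $R(Q)$ be the supremum of $|x|$ over the Yang-Lee zeros of all graphs with all couplings $a_e\ge1$. Thus $R(2)=1$. We write

$$
r=Q-1,\qquad L=\frac{|Q|+|Q-2|}{2}.\tag{2}
$$

Note that $L\ge|r|$, and that $L=\max(1,|r|)$ for real $Q$. For real $\alpha$,

$$
|\cos\alpha-ir\sin\alpha|=\tfrac12\left|(1-r)e^{i\alpha}+(1+r)e^{-i\alpha}\right|\le L.\tag{3}
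$$

For the ferromagnet put $z_i=1/x_i$. Let $\langle\cdot\rangle$ denote the average over independent bond percolation in which $e$ is open with probability $p_e=1-1/a_e$. Then

$$
Z_G=\Big(\prod_e a_e\Big)\,x^V\Big\langle\prod_C(1+rz^C)\Big\rangle .\tag{4}
$$

We need two modified averages. For $S\subseteq V$, let $C_S$ be the union of the clusters that meet $S$, and let $\pi_S$ be the partition of $S$ induced by the clusters. For a complex function $h$ on the partitions of $S$, define

$$
W_S=\prod_{C\cap S=\emptyset}(1+rz^C),\qquad
Y_S=\langle W_S\rangle,\qquad
X_S[h]=\big\langle h(\pi_S)\,z^{C_S\setminus S}\,W_S\big\rangle .\tag{5}
$$

These are polynomials in the $z_j$ with $j\notin S$. The average in Eq. (4) is $Y_\emptyset$.

Let $\theta_k$ be the probability that all bonds from $k$ to $S$ are closed. A tilde will mark quantities on the graph $G-S$ with fields $\theta_kz_k$. A cluster $C$ of $G-S$ stays disconnected from $S$ with probability $\theta^C$, independently of the other clusters. Averaging over the bonds to $S$ therefore gives it the weight $1+r\theta^Cz^C$. Hence $Y_S=\tilde Y_\emptyset$, and for $j\notin S$,

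$$
Y_{S\cup\{j\}}=\tilde Y_{\{j\}},\qquad
Y_S=\tilde Y_{\{j\}}+r\theta_jz_j\tilde X_{\{j\}}[1].\tag{6}
$$

The second identity comes from expanding the factor of the cluster that contains $j$.

## III. Partition function zeros

We use one lemma to exclude zeros and another to produce them. The first describes the effect of adding one bond.

**Lemma 1.** *Let $g,s,t,u$ be complex numbers with $|g|<1$ and $|s+uy|\le|1+gy|$ for all $|y|\le1$. Assume one of the following:*

*(A) $|t\cos\alpha-iu\sin\alpha|\le1$ for all real $\alpha$;*

*(B) $|t|^2+|g|^2\le1$.*

*Then, for $0\le p\le1$ and $|y|\le1$, the ratio*

$$
\Phi(p,y)=\frac{(1-p)(s+uy)+pty}{1+(1-p)gy}\tag{7}
$$

*has modulus at most one.*

*Proof.* Suppose that the maximum $m$ of $|\Phi|$ exceeds one. Either condition gives $|t|\le1$, so $|\Phi|\le1$ at $p=0$ and at $p=1$. The maximum is therefore attained at some $0<p<1$ and, by the maximum modulus principle, at some $|y|=1$.

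The hypotheses are unchanged if $g,t,u$ are multiplied by a common phase, and also if $s,t,u$ are. We may thus assume that the maximum is at $y=1$ and that $\Phi(p,1)=m$. Put

$$
D=1+(1-p)g=|D|e^{i\alpha},\qquad w=(1-p)u+pt .
$$

The numerator of Eq. (7) equals $mD$ at this point, and differentiation gives

$$
(1-p)\,\partial_p\log\Phi=\frac{t/m-1}{D},\qquad
y\,\partial_y\log\Phi=\frac{w/m+1}{D}-1 .
$$

Since $|\Phi|$ is stationary in $p$, the first quantity has zero real part. Since it is stationary in $\arg y$, the second has zero imaginary part. Therefore

$$
\operatorname{Re}(e^{-i\alpha}t)=m\cos\alpha,\qquad
\operatorname{Im}(e^{-i\alpha}w)=m\sin\alpha .\tag{8}
$$

Assume (A). Equation (8) gives $\operatorname{Re}[e^{-i\alpha}(t\cos\alpha-iw\sin\alpha)]=m>1$. However,

$$
t\cos\alpha-iw\sin\alpha=(1-p)(t\cos\alpha-iu\sin\alpha)+p\,te^{-i\alpha}
$$

has modulus at most one, which is a contradiction.

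Assume (B). We have $\cos\alpha>0$ because $|g|<1$. Since $e^{-i\alpha}D$ is real, $\sin\alpha=(1-p)\operatorname{Im}(e^{-i\alpha}g)$. Together with Eq. (8), this gives

$$
\cos^2\alpha\ge1-|g|^2\ge|t|^2\ge m^2\cos^2\alpha,
$$

which is again a contradiction. ∎

The second lemma is a standard form of the mechanism of Beraha, Kahane and Weiss [13]. The proof by normal families follows Sokal [14].

**Lemma 2.** *Let $F_N$ and $\lambda$ be polynomials, with $|F_N|^{1/N}$ uniformly bounded on an open disk. Suppose that $|F_N|^{1/N}\to|\lambda|$ on a nonempty open subset of the disk, and that $\liminf|F_N(\zeta)|^{1/N}>|\lambda(\zeta)|$ at some point $\zeta$ of the disk. Then $F_N$ has a zero in the disk for all large $N$.*

*Proof.* Otherwise analytic roots $F_N^{1/N}$ exist for infinitely many $N$. By Montel's theorem a subsequence converges to an analytic function. Its modulus equals $|\lambda|$ on an open set, so it equals $c\lambda$ with $|c|=1$ on the whole disk. This contradicts the assumption at $\zeta$. ∎

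In our applications the graphs have $O(N)$ sites and bonds, so the boundedness hypothesis follows from Eq. (1).

## IV. Ferromagnetic ($a\ge1$) Yang-Lee zeros

### A. Arbitrary $Q$

**Theorem 1.** *For complex $Q$ define*

$$
U=\min\Big\{\max(\sqrt2,L),\ \sqrt{1+|Q-1|^2}\Big\}.\tag{9}
$$

*On every graph with couplings $a_e\ge1$, we have $Z_G\ne0$ whenever $|x_i|>U$ for all $i$.*

*Proof.* As in the original argument of Lee and Yang [3], we compare two constrained partition functions by induction. The arbitrary function $h$ in Eq. (5) is what allows the induction to close without spin-flip symmetry.

Fix $0<\rho<1/U$, so that $\rho|r|<1$. We claim that for every graph, every $S$, every $h$ and all $|z_j|\le\rho$,

$$
Y_S\ne0,\qquad |X_S[h]|\le|Y_S|\max_\pi|h(\pi)| .\tag{10}
$$

The case $S=\emptyset$ gives the theorem. We use induction on $|V\setminus S|$ and, for each value of it, induction on the number of bonds between $S$ and $V\setminus S$. If $S=V$, then $Y_S=1$ and $X_S[h]=\langle h(\pi_S)\rangle$, so the claim holds.

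*Step 1: nonvanishing.* Take any $j\notin S$. The induction hypothesis applies to the graph $G-S$ with the set $\{j\}$. Equation (6) then gives $Y_{S\cup\{j\}}\ne0$ and

$$
Y_S=Y_{S\cup\{j\}}(1+rfz_j),\qquad |f|\le1,\tag{11}
$$

where $f$ does not depend on $z_j$. Hence $Y_S\ne0$.

If no bond joins $S$ to $V\setminus S$, then $X_S[h]=\langle h(\pi_S)\rangle Y_S$, and Eq. (10) follows.

*Step 2: removal of a bond.* Otherwise choose a bond $e=ij$ with $i\in S$ and $j\notin S$. Put $S^+=S\cup\{j\}$, and let a prime mark quantities on $G-e$.

For a partition $\pi$ of $S^+$, let $\pi^0$ be its restriction to $S$. Let $\pi^1$ be its restriction to $S$ after the blocks of $i$ and $j$ are merged. Normalize $h$ so that $|h|\le1$, and set

$$
h_1(\pi)=h(\pi^1),\qquad
h_0(\pi)=\begin{cases}r\,h(\pi^0)&\text{if }\{j\}\text{ is a block of }\pi,\\ h(\pi^0)&\text{otherwise.}\end{cases}
$$

When $e$ is open, the set $C_S$ of $G$ equals the set $C_{S^+}$ of $G-e$. Conditioning on $e$ therefore gives

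$$
Y_S=(1-p_e)Y'_S+p_eY'_{S^+},\qquad
X_S[h]=(1-p_e)X'_S[h]+p_ez_jX'_{S^+}[h_1].\tag{12}
$$

We also have

$$
X'_S[h]=X^0+z_jX'_{S^+}[h_0],\tag{13}
$$

with $X^0$ independent of $z_j$. Indeed, if $j$ is connected to $S$ in $G-e$, then $z_j$ occurs in $z^{C_S\setminus S}$. If it is not, then $z_j$ occurs in the factor $1+rz^C$ of its own cluster, which supplies the factor $r$ in $h_0$.

*Step 3: application of Lemma 1.* Fix all fields except $z_j=\rho y$. Let $f'$ be the number in Eq. (11) for $G-e$, and put

$$
g=\rho rf',\qquad s=\frac{X^0}{Y'_{S^+}},\qquad
t=\frac{\rho X'_{S^+}[h_1]}{Y'_{S^+}},\qquad
u=\frac{\rho X'_{S^+}[h_0]}{Y'_{S^+}} .
$$

Equations (11)–(13) give $X_S[h]/Y_S=\Phi(p_e,y)$, and $|g|\le\rho|r|<1$. The induction hypothesis for $G-e$ and $S$ says that $|s+uy|\le|1+gy|$ for $|y|\le1$. It remains to verify (A) or (B), using the induction hypothesis for $S^+$.

If $U=\sqrt{1+|r|^2}$, then $|t|\le\rho$ and $|g|\le\rho|r|$ give (B).

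If $U=\max(\sqrt2,L)$, we use linearity in $h$:

$$
t\cos\alpha-iu\sin\alpha=\frac{\rho X'_{S^+}[k]}{Y'_{S^+}},\qquad
k=h_1\cos\alpha-ih_0\sin\alpha .
$$

When $\{j\}$ is a block of $\pi$, we have $\pi^0=\pi^1$, so $|k(\pi)|\le L$ by Eq. (3). For every other $\pi$,

$$
|k(\pi)|\le|\cos\alpha|+|\sin\alpha|\le\sqrt2 .
$$

Thus $|t\cos\alpha-iu\sin\alpha|\le\rho U<1$, which is (A).

In both cases Lemma 1 gives Eq. (10). ∎

### B. $Q\ge1+\sqrt2$ and complex $Q$

**Theorem 2.** *For every complex $Q\ne1$ we have $L\le R(Q)\le U$. Consequently*

$$
R(Q)=\frac{|Q|+|Q-2|}{2}\qquad\text{whenever }|Q|+|Q-2|\ge2\sqrt2 .\tag{14}
$$

*In particular, $R(Q)=Q-1$ for all real $Q\ge1+\sqrt2$.*

*Proof.* The upper bound is Theorem 1. For $Q=0$ a single site has the zero $x=1=L$. For $Q\ne0,1$, consider a star with $N$ leaves and uniform $p=1-\theta$. The average in Eq. (4) is

$$
F_N(z)=\nu^N+rz\lambda^N,\qquad \nu=\theta(1+rz)+p,\qquad \lambda=\theta(1+rz)+pz .
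$$

Choose $z$ with $|z|=\rho$ and $(1-r)z\ge0$, and put $L'=(|Q|-|Q-2|)/2$. Since $L-L'=|1-r|$ and $LL'=\operatorname{Re}r$,

$$
|\lambda|^2-|\nu|^2=2p\theta\,(L\rho-1)(1+L'\rho)+p^2(\rho^2-1).
$$

We have $L'>-L$ because $Q\ne0$. The right side is therefore positive if $\rho$ is slightly larger than $1/L$ and $p>0$ is then chosen small enough.

Near this point $|F_N|^{1/N}\to|\lambda|$, whereas $F_N(0)=1>\lambda(0)$. By Lemma 2, every disk $|z|<\rho'$ with $\rho'>\rho$ contains a zero for large $N$. Hence $R(Q)\ge L$. ∎

For real $Q\ge1+\sqrt2$ the bound is approached on every lattice, because all zeros tend to $1-Q$ as $a\to1$. By the usual argument [3], the limiting free energy is analytic for $\beta H>\ln(Q-1)$, at every temperature and in every dimension.

### C. $Q$ near $2$

The circle theorem shows that $R(Q)=L$ also at $Q=2$, and the one-dimensional loci suggest that this equality holds for all $Q>1$. We now show that it does not.

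Define a *diamond chain* as a ring of $N$ junction sites in which consecutive junctions are joined by $n$ parallel paths of two bonds. All couplings equal $a>1$. Summing over the middle spin of one path gives the following weights.

| Spins at the two junctions | Weight |
|---|---|
| both equal to 1 | $b_1=a^2x+Q-1$ |
| exactly one equal to 1 | $b_2=ax+a+Q-2$ |
| different, neither equal to 1 | $b_3=x+2a+Q-3$ |
| equal, but not equal to 1 | $b_4=x+a^2+Q-2$ |

The transfer matrix acts as a scalar $\lambda_0$ on the vectors that vanish on state 1 and have zero sum. It acts as a $2\times2$ matrix $M$ on the vectors that are constant on the states $2,\dots,Q$. Thus

$$
Z_N=\operatorname{tr}M^N+(Q-2)\lambda_0^N,\qquad \lambda_0=b_4^n-b_3^n,\qquad
M=\begin{pmatrix}xb_1^n&(Q-1)b_2^n\\ xb_2^n&b_4^n+(Q-2)b_3^n\end{pmatrix}.\tag{15}
$$

Both sides are polynomials in $Q$, so Eq. (15) holds for complex $Q$. In the simple ferromagnetic chain with $Q>1$, the eigenvalue corresponding to $\lambda_0$ does not affect the locus [4]. Here it can dominate.

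Put

$$
\eta=\frac{b_3}{b_4}=1-\frac{(a-1)^2}{b_4}.
$$

For real $Q$ and nonreal $x$, the number $\eta$ is nonreal. The powers of $\eta/|\eta|$ then either are dense in the unit circle or run through all roots of unity of some order at least three. In both cases

$$
\operatorname{Re}\eta^n\le-\tfrac12|\eta|^n\quad\text{for infinitely many }n.\tag{16}
$$

**Theorem 3.** *For every $a>1$ there are $n$ and $\varepsilon>0$ with the following property. If $0<|Q-2|<\varepsilon$, the diamond chain has a zero with $|x|>1+\varepsilon$ for all large $N$. Hence $R(Q)>L$ for these $Q$, and*

$$
\liminf_{Q\to2,\ Q\ne2}R(Q)>1=R(2).
$$

*Proof.* At $Q=2$ and $x=i$ we have $|b_1|=|b_4|$ and $|b_3|^2-|b_2|^2=2(a-1)^2>0$. The row sums bound the spectral radius of $M$ by $|b_4|^n+|b_2|^n$. Fix a large $n$ satisfying Eq. (16). Then

$$
|\lambda_0|\ge|b_4|^n+\tfrac12|b_3|^n>|b_4|^n+|b_2|^n .
$$

By continuity there is $\varepsilon>0$ such that $\lambda_0$ remains strictly dominant for $|Q-2|<\varepsilon$ and $|x-i|<2\varepsilon$. If $Q\ne2$, then $|Z_N|^{1/N}\to|\lambda_0|$ in this region, which includes points with $|x|>1+\varepsilon$.

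Apply Lemma 2 in the disk $|z|<1/(1+\varepsilon)$ to

$$
F_N(z)=z^{(n+1)N}Z_N(1/z),\qquad \lambda(z)=z^{n+1}\lambda_0(1/z).
$$

We may take $\zeta=0$, because $F_N(0)=a^{2nN}$ and $\lambda(0)=0$. This gives the required zero. Finally, $L\le1+|Q-2|<1+\varepsilon$. ∎

The eigenvalue $\lambda_0$ dominates near $x=i$ even at $Q=2$. This is compatible with the circle theorem because its coefficient in Eq. (15) then vanishes.

### D. $Q>2$: zeros inside the unit circle

The outer radius of the one-dimensional annulus $1<|x|\le Q-1$ is universal for $Q\ge1+\sqrt2$. There is no universal inner radius.

**Theorem 4.** *For every real $Q>2$ and every $a>1$, the Yang-Lee zeros of the diamond chains are dense in the unit disk.*

*Proof.* Take an open disk whose closure lies in $|x|<1$. For $c\ge1$, $v>0$ and $|x|<1$,

$$
|x+c+v|^2-|x+c+vx|^2=(v^2+2v)(1-|x|^2)+2v(c-1)(1-\operatorname{Re}x)>0 .
$$

The choice $(c,v)=(Q-1,a^2-1)$ gives $|b_1|<|b_4|$, and the choice $(c,v)=(a+Q-2,a-1)$ gives $|b_2|<|b_3|$. Also $|b_3|<|b_4|$, because $\operatorname{Re}b_3>0$ and $b_4=b_3+(a-1)^2$.

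Let $n\to\infty$. By Gershgorin's theorem, the eigenvalues of $M$ satisfy, uniformly on the disk,

$$
\lambda_-/b_4^n=o(1),\qquad \lambda_+/b_4^n=1+(Q-2)\eta^n+o(|\eta|^n).
$$

Since $\lambda_0/b_4^n=1-\eta^n$, it follows that

$$
\frac{|\lambda_+|-|\lambda_0|}{|b_4|^n}=(Q-1)\operatorname{Re}\eta^n+o(|\eta|^n).
$$

Fix a nonreal point of the disk and a large $n$ satisfying Eq. (16) there. Then $\lambda_0$ is strictly dominant near that point.

The function $\eta(x)$ is nonconstant, so its argument covers an interval. For large $n$ the disk therefore contains a point $\zeta$ with $\eta(\zeta)^n>0$, and $\lambda_+$ is strictly dominant at $\zeta$. Lemma 2, applied to $Z_N$ and $\lambda_0$, gives a zero in the disk. ∎

## V. Antiferromagnetic ($0<a<1$) Yang-Lee zeros

Let $Q\ge2$ be an integer, and let all couplings equal $a\in(0,1)$. The model is then a repulsive lattice gas. We adapt the inductive method of Shearer [15] and of Scott and Sokal [16] to its $Q-1$ species. For an integer $\Delta\ge2$ define

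$$
\gamma=\frac{a(a+Q-2)}{Q-1}\in(0,1),\qquad
\mu(P)=\frac{1-\gamma P}{1-P},\qquad
K=\max_{0\le P<1}\frac{P}{\mu(P)^{\Delta-1}} .\tag{17}
$$

**Theorem 5.** *The supremum of $|x|$ over the Yang-Lee zeros of all graphs of maximum degree at most $\Delta$ is*

$$
R_\Delta=\frac{Q-1}{a^\Delta K}.\tag{18}
$$

*Proof.* Regard state 1 as an empty site and the other $r$ states as species of particles. Then $Z_G=a^{|E|}x^{|V|}\,\Xi_G$, where $\Xi_G$ is a grand partition function. A particle of species $s$ at site $i$ has activity $w_{i,s}=a^{-\deg i}/x$. Adjacent particles of species $s$ and $t$ contribute a factor $a^{1+\delta(s,t)}$.

*Upper bound.* A maximizer $P_*$ in Eq. (17) satisfies

$$
(1-P_*)(1-\gamma P_*)=(\Delta-1)(1-\gamma)P_* .
$$

Hence

$$
1-P_*\mu(P_*)=\frac{(\Delta-2)(1-\gamma)P_*}{1-P_*}\ge0 .\tag{19}
$$

If $|x|>R_\Delta$, then $\kappa=ra^{-\Delta}/|x|<K$. Choose $P\in(0,P_*)$ with $\kappa\mu(P)^{\Delta-1}=P$. Since $\mu$ is increasing, Eq. (19) gives $P\mu(P)<1$.

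Let $\xi_{i,s}$ be the weight of the configurations with species $s$ at $i$, divided by the weight of those with $i$ empty. We show by induction on the number of sites that, for arbitrary complex activities with $|w_{i,s}|\le\kappa/r$,

$$
\Xi_G\ne0,\qquad|\xi_{i,s}|\le\frac{\kappa}{r}\,\mu(P)^{\deg i}.
$$

The empty graph is trivial. In general $\xi_{i,s}=w_{i,s}\,\Xi_{G-i}(w')/\Xi_{G-i}(w)$, where $w'$ is obtained by multiplying $w_{j,t}$ by $a^{1+\delta(s,t)}$ at each neighbor $j$ of $i$. Make these changes one neighbor at a time. The activities stay within the allowed range, and each change multiplies $\Xi_{G-i}$ by

$$
1-\frac{\sum_t\big(1-a^{1+\delta(s,t)}\big)\xi_{j,t}}{1+\sum_t\xi_{j,t}},\tag{20}
$$

where the ratios are those of $G-i$ just before the change.

In $G-i$ the site $j$ has degree at most $\Delta-1$, so $|\xi_{j,t}|\le P/r$. Moreover $\sum_t(1-a^{1+\delta(s,t)})=r(1-\gamma)$. The modulus of (20) is thus at most

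$$
1+\frac{(1-\gamma)P}{1-P}=\mu(P).
$$

This proves the bound on $\xi_{i,s}$. It gives $\sum_s|\xi_{i,s}|\le P\mu(P)<1$, so $\Xi_G=\Xi_{G-i}\,(1+\sum_s\xi_{i,s})\ne0$.

*Lower bound.* Take $K<\kappa<1$ and $x=-r/(a^\Delta\kappa)$. Let $B_k$ be a rooted tree of depth $k$ with $\Delta-1$ children at each internal site. Its activities are computed as if the root were attached to one further site.

Put $P_k=-\sum_s\xi_{\mathrm{root},s}$. Then $P_0=\kappa a^{\Delta-1}\in(0,1)$. As long as $P_k<1$, Eq. (20) gives

$$
P_{k+1}=\kappa\mu(P_k)^{\Delta-1}\ge\frac{\kappa}{K}P_k .
$$

There is therefore a first $k$ with $P_{k+1}\ge1$. For this $k$ we have $\Xi_{B_k}>0$, since $\Xi_{B_k}$ is a product of factors $1-P_l$ with $l\le k$.

Join the roots of $\Delta$ copies of $B_k$ to a new site. The resulting tree has

$$
\Xi=\Xi_{B_k}^{\Delta}\,\big[1-P_{k+1}\mu(P_k)\big]\le0 .
$$

Since $\Xi\to1$ as $x\to-\infty$, this tree has a real zero at or to the left of $-r/(a^\Delta\kappa)$. Letting $\kappa$ decrease to $K$ completes the proof. ∎

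For $\Delta=2$, Eq. (19) gives $P_*=1/(1+\sqrt{1-\gamma})$ and $K=P_*^2$. Therefore

$$
R_2=\frac{1}{a^2}\Big[\sqrt{Q-1}+\sqrt{(1-a)(a+Q-1)}\Big]^2 ,
$$

which is the modulus of the one-dimensional edge zero $x_+$ of Ref. [4].

## VI. Conclusion

We have determined the smallest disk centered at the origin that contains the ferromagnetic Yang-Lee zeros of all graphs, for every complex $Q$ on or outside the ellipse $|Q|+|Q-2|=2\sqrt2$. Its radius is $Q-1$ for all real $Q\ge1+\sqrt2$, and hence for every integer $Q\ge3$. For the antiferromagnet with integer $Q\ge2$, the corresponding radius at bounded degree is given by Eq. (18).

The position of the zeros relative to the unit circle is not universal. Planar quasi-one-dimensional lattices have zeros outside it for $Q$ slightly below 2, and inside it for every $Q>2$. These examples do not decide what happens on the square or simple-cubic lattice.

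Two intervals of $Q>1$ remain in which the exact radius is undetermined. There Theorem 2 gives

$$
1\le R(Q)\le\sqrt{1+(Q-1)^2}\quad(1<Q<2),\qquad
Q-1\le R(Q)\le\sqrt2\quad(2<Q<1+\sqrt2),
$$

and Theorem 3 shows that both lower bounds are strict near $Q=2$.
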